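# A sharp magnetic Beals criterion for rough and unbounded magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic Beals criterion assumes that the magnetic field is bounded with all its derivatives and that infinitely many commutators are bounded. We show that commutators of order at most $2d+k+1$ and a field $B\in C^r_b$ with $r>d/2-1+k$ give a symbol in $C^k_b$, of size $O((1+\|B\|_{C^r})^{d/2+k})$. The commutator order, the regularity threshold and the exponent are all optimal. The estimate extends to fields of polynomial growth. For such fields the usual criterion is false, and we prove a necessary and sufficient replacement which covers every polynomial magnetic field.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$. For non-integer $r$, $C^r$ is the Hölder class; for integer $r$ it has its usual meaning. Let $A:\mathbb R^d\to\mathbb R^d$ be continuous, and assume that the matrix of distributions $B_{ij}=\partial_iA_j-\partial_jA_i$ is continuous. Every closed two-form $B\in C^r_{\rm loc}$ has a potential in $C^r_{\rm loc}$, namely $A(x)=-\int_0^1\tau B(\tau x)x\,d\tau$.

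For $1\le j\le d$ put $W_j=X_j$ and $W_{d+j}=-i\partial_j-A_j$. Commutators are defined as forms:
$$\langle u,(\delta_jT)v\rangle=\langle W_ju,Tv\rangle-\langle u,TW_jv\rangle,\qquad u,v\in C_c^\infty .$$
This makes sense for bounded $T$ on $L^2(\mathbb R^d)$ and, when $A$ is smooth, for continuous $T:C_c^\infty\to\mathcal D'$. For a word $J=(j_1,\dots,j_n)$ write $\delta^J=\delta_{j_1}\cdots\delta_{j_n}$ and $|J|=n$. The empty word is allowed. Set
$$\|T\|_{(N)}=\max_{|J|\le N}\|\delta^JT\|,$$
with the value $\infty$ if one of the successive commutators is unbounded.

Let $\varphi(x,y)$ be the integral of $A$ along the segment from $y$ to $x$, and write $z_\pm=z\pm s/2$. A *symbol* is a measurable function $a(z,\xi)$ that is bounded on $K\times\mathbb R^d$ for each compact $K$. Its magnetic Weyl quantization [MP] is
$$\langle u,\mathrm{Op}^A(a)v\rangle=(2\pi)^{-d}\iint a(z,\xi)\Big(\int e^{i\xi\cdot s+i\varphi(z_+,z_-)}\,\overline{u(z_+)}\,v(z_-)\,ds\Big)dz\,d\xi. \tag{1.1}$$
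If $A,B\in C^r_{\rm loc}$ with $r>d/2-1$, the outer integral converges absolutely and $\mathrm{Op}^A$ is injective (Lemma 2.2). By Plancherel's theorem, an operator with a continuous compactly supported kernel $T(x,y)$ has the symbol
$$a_T(z,\xi)=\int e^{-i\xi\cdot s-i\varphi(z_+,z_-)}\,T(z_+,z_-)\,ds. \tag{1.2}$$
For rougher fields, (1.2) is the definition of $a_T$.

### 1.2. Previous results

Beals' theorem [Be] was extended to magnetic fields by Iftimie, Măntoiu and Purice [IMP]:

> If $B\in C_b^\infty$, then $\|T\|_{(N)}<\infty$ for all $N$ if and only if $T=\mathrm{Op}^A(a)$ with $a\in S^0_{0,0}=C_b^\infty(\mathbb R^{2d})$.

The "only if" part is the main theorem of Cornean, Helffer and Purice [CHP1], who prove it with Gabor frames; see also [CHP2]. The criterion has since been extended to operator-valued symbols [DLS] and to super operators [CT], and the frame method to symbols with tempered weights [Th]. In the direction from symbols to operators, [NPT] gives bounds involving an unspecified power of a $C^M$ norm of $B$. To my knowledge, all existing magnetic Beals criteria assume $B\in C_b^\infty$.

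For $A=0$, finite-order results are known. Abels and Pfeuffer [AP] treat non-smooth symbol classes. Fulsche and van Luijk [FL, §2] show that an operator with $2d+1$ norm-continuous phase-space derivatives has a Weyl symbol in the Sjöstrand class, hence a bounded one. So the sufficiency of the number $2d+1$ at zero field is not new.

### 1.3. New results

A *weight of order* $\kappa\ge0$ is a continuous function $b:\mathbb R^d\to[1,\infty)$ with $b(x)\le C_0\,b(y)\langle x-y\rangle^\kappa$.

**Theorem A.** *Let $k,l\ge0$ and $N$ be integers, let $b$ be a weight of order $\kappa$, and assume*
$$r>\frac d2-1+k,\qquad N>2d+k+l+\kappa\Big(\frac d2+k\Big).$$
*Let $A,B\in C^r_{\rm loc}$ with $\|B\|_{C^r(\{|y-x|<1\})}\le b(x)$ for all $x$. If $\|T\|_{(N)}<\infty$, then $T=\mathrm{Op}^A(a)$ for a unique symbol $a$. For $|\alpha|\le k$ and $|\alpha|+|\beta|\le k+l$, the derivative $\partial_x^\alpha\partial_\xi^\beta a$ is continuous and*
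$$|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C\,b(x)^{d/2+|\alpha|}\,\|T\|_{(N)}. \tag{1.3}$$
*The constant depends only on $d,r,N,\kappa,C_0$.*

For bounded fields this gives
$$\|a\|_{C^k_b(\mathbb R^{2d})}\le C\,(1+\|B\|_{C_b^r})^{d/2+k}\,\|T\|_{(2d+k+1)},\qquad r>\tfrac d2-1+k. \tag{1.4}$$
Using (1.4) for every $k$ recovers the main theorem of [CHP1]. In the plane, any bounded Hölder field and commutators of order at most five give a bounded continuous symbol.

The three numbers in (1.4) are optimal. Fix $\alpha,\beta$, and let $E(A,N)\in[0,\infty]$ be the best constant in
$$|\partial_x^\alpha\partial_\xi^\beta a_T(0,0)|\le E\,\|T\|_{(N)}$$
over all $T$ with kernel in $C_c^\infty$ and $\|T\|_{(N)}<\infty$.

**Theorem B.** *For all $d\ge2$ and all $\alpha,\beta$:*

*(a) For every smooth $A$ with $B\in C_b^\infty$, we have $E(A,2d+|\alpha|+|\beta|)=\infty$.*

*(b) There is $A\in C_c^{d/2+|\alpha|}$, so that $B\in C_c^{d/2-1+|\alpha|}$, with $E(A,N)=\infty$ for every $N$.*

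*(c) There is $A\in C_c^\infty$ with $E(\lambda A,N)\ge c_N\lambda^{d/2+|\alpha|}$, $c_N>0$, for every $N$ and all large $\lambda$.*

*(d) For every $\kappa>0$ there are a smooth field with $|\partial^\gamma B(x)|\le C_\gamma\langle x\rangle^\kappa$ for all $\gamma$, a bounded operator $T=\mathrm{Op}^A(a)$ with all commutators bounded, and points $x_n\to\infty$, such that*
$$|\partial_x^\alpha\partial_\xi^\beta a(x_n,0)|\ge c\,|x_n|^{\kappa(d/2+|\alpha|)},\qquad c>0.$$

By (d), the usual criterion can fail at any polynomial rate of growth of the field. The next theorem replaces it. Let $e(J)$ be the number of momentum letters ($j>d$) of $J$ minus the number of position letters ($j\le d$).

**Theorem C.** *Let $w$ be a weight, let $A$ be smooth, and assume $|\partial^\gamma B|\le C_\gamma w^{2+|\gamma|}$ for all $\gamma$. For a continuous operator $T:C_c^\infty\to\mathcal D'$ the following are equivalent.*

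*(i) For every word $J$, the operator $w^{-e(J)}\delta^JT$ is bounded, that is, $|\langle u,(\delta^JT)v\rangle|\le C_J\|w^{e(J)}u\|\,\|v\|$.*

*(ii) $T=\mathrm{Op}^A(a)$, where $|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha\beta}\,w(x)^{|\alpha|-|\beta|}$ for all $\alpha,\beta$.*

*These operators form a $*$-subalgebra of $\mathcal B(L^2)$ that contains the inverse of each of its elements invertible on $L^2$.*

The case $w=1$ is the theorem of [IMP] quoted above. The choice $w=\langle x\rangle^{m/2}$ covers every field whose derivatives of all orders $\ge 0$ are $O(\langle x\rangle^m)$, in particular every polynomial field.

I do not claim that the condition on $N$ in Theorem A is optimal when $\kappa>0$.

### 1.4. Method

For a rough field one cannot apply high powers of the magnetic momenta to frame elements, as is done in [CHP1]. We instead use Sobolev's averaged Taylor formula along the magnetic Weyl system of [MP]. The resulting averages are magnetic versions of Werner's convolutions [We]. Their symbols are traces against regularized reflections, as in the Grossmann–Royer formula, and we estimate the trace norms of these reflections. The use of local gauges comes from [CHP1]. Theorem C is modelled on the non-magnetic characterizations in [Be, Bo], for the metric $w^2dx^2+w^{-2}d\xi^2$.

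## 2. Preliminaries

**The phase.** Put $s=x-y$. Differentiating $\varphi(x,y)=\int_0^1A(y+\tau s)\cdot s\,d\tau$ gives
$$\nabla_x\varphi=A(x)+\int_0^1\tau B(y+\tau s)s\,d\tau,\qquad \nabla_y\varphi=-A(y)+\int_0^1(1-\tau)B(y+\tau s)s\,d\tau. \tag{2.1}$$
For continuous $A$ and $B$ these identities follow by mollification. They have three consequences.

1. If $A,B\in C^r_{\rm loc}$, then $\varphi\in C^{r+1}_{\rm loc}$.
2. When the integral of $A$ along a polygonal path is differentiated with respect to an inner vertex, the two terms containing $A$ cancel. Only the $B$-integrals over the two adjacent edges remain.
3. Write a kernel as $e^{i\varphi(x,y)}K(z,s)$ with $z=(x+y)/2$. For $j\le d$, the commutators act on $K$ by
$$\delta_j:\ K\mapsto s_jK,\qquad \delta_{d+j}:\ K\mapsto(-i\partial_{z_j}+\Lambda_j)K,\qquad \Lambda=\int_0^1B(y+\tau s)s\,d\tau. \tag{2.2}$$

**Multiplication of kernels.** Multiplying a kernel by $e^{i(\xi\cdot x+\eta\cdot y)}$ preserves the operator norm. Fourier inversion therefore gives the following standard fact, also used for flux factors in [NPT].

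**(M)** Multiplying a kernel by $f\in C^{2d+1}(\mathbb R^{2d})$, supported in a ball of fixed radius, multiplies the operator norm by at most $C\|f\|_{C^{2d+1}}$.

The next lemma is Bernstein's argument for absolute convergence of Fourier expansions.

**Lemma 2.1.** *Let $\sigma>d/2$ and $\mu\ge1$. Let $K(x,y)$ be supported in a fixed ball of $\mathbb R^{2d}$, with $\|K\|_\infty\le1$ and $\|K\|_{C^\sigma}\le\mu^\sigma$. Let $\hat K$ be its Fourier transform in $x$. Then*
$$\int\|\hat K(\eta,\cdot)\|_{L^2}\,d\eta\le C\mu^{d/2},$$
*and the operator with kernel $K$ has trace norm $\|K\|_{\rm tr}\le C\mu^{d/2}$.*

*Proof.* By Cauchy–Schwarz and Plancherel, the region $|\eta|\le\mu$ contributes at most $C\mu^{d/2}$.

Fix an integer $n>\sigma$ and let $R\ge1$. The $n$-th difference of $K$ in $x_j$ with step $1/R$ has $L^2$ norm at most $C(\mu/R)^\sigma$. On $R\le|\eta|\le2R$ we have $\max_j|e^{i\eta_j/R}-1|\ge c$. So this annulus contributes at most $CR^{d/2}(\mu/R)^\sigma$. Summing over $R=2^m\mu$, $m\ge0$, proves the first bound.

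Fourier inversion, with $x$ restricted to a fixed ball, writes $K$ as an integral of the rank-one kernels $e^{i\eta\cdot x}\hat K(\eta,y)$. This proves the second bound. ∎

The same argument shows that $C_c^\sigma(\mathbb R^d)\subset\mathcal FL^1$ for $\sigma>d/2$.

**Lemma 2.2.** *If $A,B\in C^r_{\rm loc}$ with $r>d/2-1$, the inner integral in (1.1) belongs to $L^1(\mathbb R^{2d})$ and has compact support in $z$. Moreover, $\mathrm{Op}^A(a)=0$ implies $a=0$ almost everywhere.*

*Proof.* Choose $d/2<\sigma<r+1$. The first assertion follows from Lemma 2.1, since $\varphi\in C^{r+1}_{\rm loc}$.

Replace $\overline{u(x)}v(y)$ in (1.1) by a general $f(x,y)$. By Lemma 2.1, the resulting functional is continuous in the $C^\sigma$ norm on functions supported in a fixed compact set. If it vanishes on tensor products, it vanishes on $C_c^\infty$. By mollification it then vanishes on $C_c^{r+1}$, which contains $e^{-i\varphi}C_c^\infty$. Hence the partial Fourier transform of $a$ is zero. ∎

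**Lemma 2.3.** *Let $F$ be real on a ball, with $\|\nabla F\|_{C^r}\le C_1\mu$ and $\mu\ge1$. Then $\|e^{iF}\|_{C^\rho}\le C\mu^\rho$ for $0\le\rho\le r+1$.*

*Proof.* The gradient of $F(\cdot/\mu)$ is bounded in $C^r$ on the dilated ball, uniformly in $\mu$. So $e^{iF(\cdot/\mu)}$ is uniformly bounded in $C^{r+1}$, hence in $C^\rho$. Now scale back. ∎

We fix $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{\nu\in\mathbb Z^d}\chi(\cdot-\nu)=1$.

## 3. Proof of Theorem A

### 3.1. An averaged Taylor formula

For $Y=(p,q)\in\mathbb R^{2d}$ define
$$V_Yv(x)=e^{ip\cdot(x+q/2)+i\varphi(x,x+q)}v(x+q),\qquad U_Y(S)=V_YSV_Y^*.$$
Since $\varphi$ is additive along lines, $t\mapsto V_{tY}$ is a strongly continuous unitary group. It preserves $C_c^1$, and for $v\in C^1_c$ we have $\frac d{dt}V_{tY}v=i(Y\cdot W)V_{tY}v$ in $L^2$.

If $S$ and $\delta_jS$ are bounded, the identity defining $\delta_jS$ extends to $u,v\in C_c^1$ by mollification. Differentiating $\langle V_{-tY}u,SV_{-tY}v\rangle$ therefore gives, weakly,
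$$\frac d{dt}U_{tY}(S)=i\,U_{tY}\Big(\sum_jY_j\delta_jS\Big). \tag{3.1}$$

For $\psi\in C_c^\infty(\mathbb R^{2d})$ define the weak integral
$$P_t^\psi S=\int\psi(Y)\,U_{tY}(S)\,dY .$$
Choose $\psi$ with integral $1$, and put $\psi_J(Y)=Y_{j_1}\cdots Y_{j_n}\psi(Y)$. Expand $t\mapsto U_{tY}(T)$ by Taylor's formula at $t=1$, evaluate at $t=0$, and integrate against $\psi$. This gives
$$T=\sum_{|J|<N}\frac{(-i)^{|J|}}{|J|!}P_1^{\psi_J}\delta^JT+\frac{(-i)^N}{(N-1)!}\sum_{|J|=N}\int_0^1t^{N-1}P_t^{\psi_J}\delta^JT\,dt. \tag{3.2}$$
No commutators have been reordered, so no derivative of $B$ has been used.

### 3.2. The symbol of an average

**Proposition 3.1.** *Let $A$ and $B$ be as in Theorem A. Let $\psi\in C_c^\infty(\mathbb R^{2d})$ and $0<t\le1$, and let $S$ be any bounded operator. Then $P_t^\psi S=\mathrm{Op}^A(a_t)$. For $|\alpha|\le k$ and all $\beta$, the derivative $\partial_z^\alpha\partial_\xi^\beta a_t$ is continuous and*
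$$|\partial_z^\alpha\partial_\xi^\beta a_t(z,\xi)|\le C\,t^{-2d-|\alpha|-|\beta|}\big(t^{-\kappa}b(z)\big)^{d/2+|\alpha|}\,\|S\|. \tag{3.3}$$

*Proof.* **Step 1: a trace formula.** First let $S$ have a $C_c^\infty$ kernel. The kernel of $U_{(p,q)}(S)$ is
$$e^{ip\cdot(x-y)+i\varphi(x,x+q)+i\varphi(y+q,y)}\,S(x+q,y+q).$$
Put $G(\omega,q)=\int e^{ip\cdot\omega}\psi(p,q)\,dp$. This is a Schwartz function with compact support in $q$. Apply (1.2) to $P_t^\psi S$, and change variables from $(s,q)$ to $x=z_++tq$, $y=z_-+tq$. We obtain
$$a_t(z,\xi)=\iint M_{z,\xi}(x,y)\,S(x,y)\,dx\,dy, \tag{3.4}$$
where, with $s=x-y$ and $z_\pm=z\pm s/2$,
$$M_{z,\xi}(x,y)=t^{-d}\,G\Big(ts,\frac{(x+y)/2-z}{t}\Big)\,e^{-i\xi\cdot s}\,e^{i[\varphi(z_+,x)+\varphi(z_-,z_+)+\varphi(y,z_-)]}.$$
We now bound the trace norm of $\partial_z^\alpha\partial_\xi^\beta M_{z,\xi}$.

**Step 2: localization at scale $t$.** Fix $z_0$, and let $z=z_0+tz'$ with $|z'|<1$. Write $M_{z,\xi}=\sum_{\nu\in\mathbb Z^d}M^\nu$, where
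$$M^\nu(x,y)=\chi\big((x-z_0)/t-\nu\big)\,M_{z,\xi}(x,y).$$
Set $c_\pm=z_0\pm t\nu$, $x=c_++tx'$ and $y=c_-+ty'$. Then
$$s=t(2\nu+x'-y'),\qquad z_\pm=c_\pm+t\big(z'\pm(x'-y')/2\big).$$
With $G_\beta(\omega,q)=(-i\omega)^\beta G(\omega,q)$, define
$$g(x',y',z')=\chi(x')\,G_\beta\big(t^2(2\nu+x'-y'),\ (x'+y')/2-z'\big),$$
$$F(x',y',z')=\varphi(x,c_+)+\varphi(z_+,x)+\varphi(z_-,z_+)+\varphi(y,z_-)+\varphi(c_-,y).$$
Then
$$t^d\,\partial_z^\alpha\partial_\xi^\beta M^\nu=t^{-|\alpha|-|\beta|}\,e^{-i\varphi(x,c_+)-i\xi\cdot x}\ \partial_{z'}^\alpha(ge^{iF})\ e^{-i\varphi(c_-,y)+i\xi\cdot y}.$$
The outer factors are unitary multiplications, and the factor $t^d$ accounts for the unitary changes of variables. Hence
$$\|\partial_z^\alpha\partial_\xi^\beta M^\nu\|_{\rm tr}=t^{-|\alpha|-|\beta|}\,\|\partial_{z'}^\alpha(ge^{iF})(\cdot,\cdot,z')\|_{\rm tr}. \tag{3.5}$$

**Step 3: estimate of one piece.** For $|z'|<1$, the support of $g$ lies in a fixed ball $D\subset\mathbb R^{3d}$. Every derivative of $g$ is $O(\langle t^2\nu\rangle^{-n})$ for every $n$.

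The function $F$ is the integral of $A$ along the path
$$c_+\to x\to z_+\to z_-\to y\to c_-,$$
whose endpoints do not depend on $(x',y',z')$. So $\nabla F$ contains only the $B$-integrals in (2.1), each multiplied by a factor $O(t)$ from the chain rule.

On $D$, every edge has length at most $Ct\langle\nu\rangle$ and lies within distance $C\langle t\nu\rangle$ of $z_0$. The vertices are affine functions of $(x',y',z')$ with linear parts $O(t)$. Therefore
$$\|\nabla F\|_{C^r(D)}\le Ct^2\langle\nu\rangle\,b(z_0)\langle t\nu\rangle^\kappa\le C\mu_\nu,\qquad \mu_\nu:=t^{-\kappa}b(z_0)\langle t^2\nu\rangle^{1+\kappa}\ge1.$$

Choose $\sigma$ with $d/2<\sigma<r+1-k$. Lemma 2.3, with $\rho=|\alpha|$ and $\rho=|\alpha|+\sigma$, followed by Lemma 2.1, gives
$$\|\partial_{z'}^\alpha(ge^{iF})(\cdot,\cdot,z')\|_{\rm tr}\le C_n\langle t^2\nu\rangle^{-n}\mu_\nu^{|\alpha|+d/2}. \tag{3.6}$$

**Step 4: summation.** We have $\sum_\nu\langle t^2\nu\rangle^{-d-1}\le Ct^{-2d}$. Taking $n$ large in (3.6) and using (3.5),
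$$\|\partial_z^\alpha\partial_\xi^\beta M_{z,\xi}\|_{\rm tr}\le Ct^{-2d-|\alpha|-|\beta|}\big(t^{-\kappa}b(z_0)\big)^{d/2+|\alpha|}.$$
Since $\sigma+k<r+1$, the map $z'\mapsto(ge^{iF})(\cdot,\cdot,z')$ is $C^k$ with values in $C^\sigma$. By Lemma 2.1, the derivatives of $M^\nu$ under consideration exist and are continuous in trace norm. The series converge uniformly for $|z'|<1$ and $\xi\in\mathbb R^d$, so the same holds for $M_{z,\xi}$.

**Step 5: general $S$.** Define $a_t(z,\xi)=\operatorname{tr}(M_{z,\xi}^{\top}S)$, where $\top$ denotes transposition of the kernel. This extends (3.4), and it satisfies (3.3) by Step 4.

Choose operators $S_n$ with $C_c^\infty$ kernels such that $\|S_n\|\le\|S\|$ and $S_n\to S$ strongly. The corresponding symbols converge pointwise to $a_t$, with the uniform bound (3.3). Also $P_t^\psi S_n\to P_t^\psi S$ weakly. Dominated convergence in (1.1) gives $P_t^\psi S=\mathrm{Op}^A(a_t)$. The approximation also shows that $a_t(z,\xi)$ is jointly measurable in $(t,z,\xi)$. ∎

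### 3.3. Conclusion

Apply Proposition 3.1 to each term of (3.2). For the indices $\alpha,\beta$ in Theorem A,
$$\int_0^1t^{\,N-1-2d-|\alpha|-|\beta|-\kappa(d/2+|\alpha|)}\,dt<\infty .$$
So the symbols can be integrated in $t$. Dominated convergence gives a symbol $a$ with the stated continuous derivatives and the bound (1.3). Fubini's theorem in (1.1) gives $T=\mathrm{Op}^A(a)$, and Lemma 2.2 gives uniqueness. ∎

## 4. Proof of Theorem B

Throughout this section $z=(x+y)/2$, $s=x-y$ and $k=|\alpha|$.

### 4.1. Proof of (a)

Let $N=2d+|\alpha|+|\beta|$. Choose $f\in C_c^\infty(\{|z|<1/8\})$ and $g\in C_c^\infty(\{1<|s|<2\})$ with $\partial^\alpha f(0)\,\partial^\beta\hat g(0)=1$. For $\lambda\ge1$ set
$$T_\lambda(x,y)=e^{i\varphi(x,y)}\lambda^df(\lambda z)\,g(s/\lambda).$$
Its symbol is $\lambda^{2d}f(\lambda z)\hat g(\lambda\xi)$.

The function $\Lambda$ and all its $z$-derivatives are $O(|s|)$. By (2.2), the kernel of $\delta^JT_\lambda$ is therefore $O(\lambda^{d+|J|})$. It is supported in $|x+y|\le1/\lambda$, so Schur's test gives $\|\delta^JT_\lambda\|\le C_J\lambda^{|J|}$.

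On the support of this kernel, $|x|$ and $|y|$ lie in $(\lambda/2-1/8,\lambda+1/8)$. These intervals are disjoint for $\lambda=4^n$. Hence
$$T=\sum_{n=1}^M4^{-nN}T_{4^n}$$
and its commutators are orthogonal direct sums, and $\|T\|_{(N)}\le C$ uniformly in $M$. On the other hand, $\partial_z^\alpha\partial_\xi^\beta a_T(0,0)=M$. ∎

### 4.2. A family of conical potentials

Let $\Omega=(8,9)^d$ and
$$\theta(x)=\frac{x_1^2+\dots+x_{d-1}^2}{x_d^2}.$$
On $\Omega$, no component of $\nabla\theta$ vanishes, and $\det\theta''(x)=-2^d\theta(x)\,x_d^{-2d}\ne0$. The stationary and non-stationary phase estimates [St, Ch. VIII] give, for $\eta\in C_c^\infty(\Omega)$, $\lambda\ge1$ and some $c>0$,
$$|\widehat{\eta e^{\pm i\lambda\theta}}(\xi)|\le\begin{cases}C\lambda^{-d/2}&\text{for all }\xi,\\ C\lambda^{-d/2-1}&\text{if }|\xi|\notin[c\lambda,\lambda/c].\end{cases} \tag{4.1}$$

Fix $0\le\rho\in C_c^\infty((1,2))$ with integral $1$. For real $h\in C_c^{d/2+k}(\mathbb R)$ define
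$$A(x)=\big(0,\dots,0,\ \rho(x_d)\,h(\theta(x))\big).$$
Then $A\in C_c^{d/2+k}$. For $|z|<1$ and $s\in\Omega$, the points $z_\pm$ lie on opposite sides of the slab $1\le x_d\le2$. So
$$\Theta(z,s):=\varphi(z_+,z_-)=\int\rho(\tau)\,h\Big(\theta\big(z+(\tau-z_d)s/s_d\big)\Big)\,d\tau .$$
Since $\theta$ is homogeneous of degree zero, $s\cdot\nabla\theta(s)=0$ and $\Theta(0,s)=h(\theta(s))$. For $1\le|\gamma|=j\le k$, the chain rule gives
$$\partial_z^\gamma\Theta(0,s)=c_j\,(s_d\nabla\theta(s))^\gamma\,h^{(j)}(\theta(s))+\sum_{m<j}c_{\gamma m}(s)\,h^{(m)}(\theta(s)), \tag{4.2}$$
where $c_j=\int\rho(\tau)\tau^{-j}d\tau>0$ and the $c_{\gamma m}$ are smooth.

Fix $f\in C_c^\infty(\{|z|<1\})$ equal to $1$ near $0$. For $g\in C_c^\infty(\Omega)$, let $T_g$ have kernel $f(z)g(s)$. On its support $A(x)=A(y)=0$. So each commutator has a kernel of the form $((-i\partial)^\gamma f)(z)\,s^{\gamma'}g(s)$. Convolution with $g$ has norm $\|\hat g\|_\infty$, and (M) gives
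$$\|T_g\|_{(N)}\le C_N\|\hat g\|_\infty, \tag{4.3}$$
with $C_N$ independent of $h$. By (1.2),
$$\partial_z^\alpha\partial_\xi^\beta a_{T_g}(0,0)=\int g(s)(-is)^\beta H(s)\,ds,\qquad H(s)=\partial_z^\alpha e^{-i\Theta(z,s)}\big|_{z=0}. \tag{4.4}$$

### 4.3. Proof of (c) and (d)

Take $h$ smooth with $h(\tau)=\tau$ near $\theta(\overline\Omega)$. For the potential $\lambda A$, formula (4.2) gives
$$H=e^{-i\lambda\theta}\big[(-i\lambda c_1s_d\nabla\theta)^\alpha+O(\lambda^{k-1})\big].$$
Let $g_\lambda=\lambda^{d/2}\eta\,e^{i\lambda\theta}$, where $0\le\eta\in C_c^\infty(\Omega)$ and $\eta\ne0$. By (4.1) and (4.3), $\|T_{g_\lambda}\|_{(N)}\le C_N$. The function $s^\beta(\nabla\theta)^\alpha$ has constant sign on $\Omega$. So (4.4) has modulus at least $c\lambda^{d/2+k}$ for large $\lambda$. This proves (c).

For (d), take a ball centred at $0$ that contains $\operatorname{supp}A$ and all points $z_\pm$ with $|z|<1$, $s\in\Omega$. Let $x_n=(2^n,0,\dots,0)$, with $n\ge n_0$ so large that the translates of this ball by the $x_n$ are disjoint. Put $\lambda_n=|x_n|^\kappa$ and use the potential $\sum_n\lambda_nA(\cdot-x_n)$. Its field has the required growth.

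Let $T$ be the direct sum of the translates of $T_{g_{\lambda_n}}$ by $x_n$. Then $T$ and all its commutators are bounded. For $z$ near $x_n$, its symbol is the translate of the symbol just estimated. This proves (d). ∎

### 4.4. Proof of (b)

Let $\mathcal A$ be the algebra of functions $F$ on $\Omega$ with $\widehat{\eta F}\in L^1$ for all $\eta\in C_c^\infty(\Omega)$. It contains $C^\sigma_{\rm loc}(\Omega)$ for $\sigma>d/2$.

**Step 1: if $E(A,N)<\infty$ for some $N$, then $h^{(k)}\circ\theta\in\mathcal A$.**

Use (4.3) and (4.4) with $g=\eta\,(-is)^{-\beta}g_0$, where $g_0$ is a Schwartz function. This gives $|\int\eta Hg_0|\le C_\eta\|\hat g_0\|_\infty$, so $H\in\mathcal A$.

If $k=0$, then $H=e^{-ih\circ\theta}$. By the local Wiener–Lévy theorem [Ka], a function holomorphic near $H(s_0)$, composed with $H$, agrees near $s_0$ with an element of $\mathcal FL^1$. Applying this to branches of the logarithm gives $h\circ\theta\in\mathcal A$.

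If $k\ge1$, then (4.2) gives
$$e^{ih\circ\theta}H=-ic_k(s_d\nabla\theta)^\alpha\,h^{(k)}\circ\theta+R,$$
where $R$ is a polynomial, with smooth coefficients, in the functions $h^{(m)}\circ\theta$ with $m<k$. Both $R$ and $e^{ih\circ\theta}$ belong to $C^{d/2+1}_{\rm loc}\subset\mathcal A$. The factor $(s_d\nabla\theta)^\alpha$ is smooth and has no zeros, so the claim follows.

**Step 2: there is a real $F\in C_c^{d/2}(\mathbb R)$ with $F\circ\theta\notin\mathcal A$.**

Suppose not. Then $F\circ\theta\in\mathcal A$ for all complex $F\in C_c^{d/2}$ as well. Fix a real nonzero $\eta\in C_c^\infty(\Omega)$. By (4.1),
$$\sup_\xi\sum_{n\ge1}4^{nd/2}\,|\widehat{\eta e^{-i4^n\theta}}(\xi)|<\infty .$$
Since $\nabla\theta\ne0$, the image of the measure $\eta^2ds$ under $\theta$ has a density $\omega\in C_c^\infty(\mathbb R)$. Parseval's formula now gives
$$\sum_{n\ge1}4^{nd/2}\,|\widehat{\omega F}(4^n)|=\sum_{n\ge1}4^{nd/2}\Big|\int\big(\eta\,F\circ\theta\big)\big(\eta e^{-i4^n\theta}\big)ds\Big|<\infty .$$
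Thus
$$\sum_{n\ge1}4^{nd/2}\,|\hat u(4^n)|<\infty \tag{4.5}$$
for every $u\in C^{d/2}$ supported in a compact interval on which $\omega>0$. By translation and a partition of unity, (4.5) holds for every $u\in C_c^{d/2}(\mathbb R)$. Multiplying by a cutoff whose $2\pi$-translates sum to $1$, we see that it also holds for the Fourier coefficients of every $2\pi$-periodic $u\in C^{d/2}$.

If $d$ is odd, the Weierstrass function $\sum_n4^{-nd/2}e^{i4^n\tau}\in C^{d/2}$ contradicts (4.5).

If $d$ is even, (4.5) implies $\sum_n|\hat v(4^n)|<\infty$ for all continuous periodic $v$. By uniform boundedness, $\sum_n|\hat v(4^n)|\le C\|v\|_\infty$. But the classical complex Riesz product
$$v(\tau)=\prod_{n=1}^M\big(1+iM^{-1/2}\cos4^n\tau\big)$$
has $\|v\|_\infty\le\sqrt e$ and $\sum_n|\hat v(4^n)|=\sqrt M/2$. This is again a contradiction.

Finally, choose a real $h\in C_c^{d/2+k}$ with $h^{(k)}=F$ on $\theta(\Omega)$, where $F$ comes from Step 2. By Step 1, $E(A,N)=\infty$ for every $N$. ∎

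## 5. Proof of Theorem C

Let $\kappa$ be the order of $w$, and let $S_w$ be the class of symbols in (ii).

### 5.1. Blocks and scaling

Put $Q_\nu=\nu+(-2,2)^d$ for $\nu\in\mathbb Z^d$. Let $\|S\|_{\nu\nu'}$ be the supremum of $|\langle u,Sv\rangle|$ over unit vectors $u\in C_c^\infty(Q_\nu)$, $v\in C_c^\infty(Q_{\nu'})$.

If $|\nu-\nu'|_\infty\ge10$, choose $j$ with $|\nu_j-\nu'_j|=|\nu-\nu'|_\infty$. On $Q_\nu\times Q_{\nu'}$, the kernel of $S$ is $(x_j-y_j)^{-n}$ times the kernel of $\delta_j^nS$. So (M), applied with a cutoff, gives for all $\nu,\nu'$
$$\|S\|_{\nu\nu'}\le C_n\langle\nu-\nu'\rangle^{-n}\Big(\|S\|_{\nu\nu'}+\sum_{j\le d}\|\delta_j^nS\|_{\nu\nu'}\Big). \tag{5.1}$$

Let $\mathcal M^e$ be the space of operators with $\|S\|_{\nu\nu'}\le C_nw(\nu)^e\langle\nu-\nu'\rangle^{-n}$ for all $n$. Condition (i) is equivalent to

*(iii) $\delta^JT\in\mathcal M^{e(J)}$ for every $J$.*

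Indeed, (i) implies (iii) by (5.1) and $w\ge1$. The converse follows from a partition of unity and Schur's test.

For fixed $\nu$ put $\lambda=w(\nu)\ge1$, and define the unitary operator $Zv(x)=\lambda^{-d/2}v(\nu+x/\lambda)$. Set
$$\tilde A(x)=\lambda^{-1}A(\nu+x/\lambda),\qquad \tilde a(x,\xi)=a(\nu+x/\lambda,\lambda\xi).$$
A tilde also marks the objects associated with $\tilde A$. Then
$$Z\,\mathrm{Op}^A(a)Z^{-1}=\mathrm{Op}^{\tilde A}(\tilde a),\qquad Z(\delta^JS)Z^{-1}=\lambda^{e(J)}\,\tilde\delta^J(ZSZ^{-1}). \tag{5.2}$$
Since $(w(\nu+x/\lambda)/\lambda)^{\pm1}\le C_0\langle x/\lambda\rangle^\kappa$, the hypothesis on $B$ gives, uniformly in $\nu$,
$$|\partial^\gamma\tilde B(x)|\le C_\gamma\langle x/\lambda\rangle^{\kappa(2+|\gamma|)}. \tag{5.3}$$

### 5.2. (iii) implies (ii)

Let $T_{\nu\nu'}=\chi(\cdot-\nu)\,T\,\chi(\cdot-\nu')$. In the Leibniz expansion of $\delta^JT_{\nu\nu'}$, only momentum letters act on the cutoffs, and removing them from $J$ lowers $e(J)$. Since $\lambda\ge1$,
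$$\|\delta^JT_{\nu\nu'}\|\le C_{J,n}\,\lambda^{e(J)}\langle\nu-\nu'\rangle^{-n}.$$
By (5.2), $\|ZT_{\nu\nu'}Z^{-1}\|_{(N)}\le C_{N,n}\langle\nu-\nu'\rangle^{-n}$ for the potential $\tilde A$.

Apply Theorem A to $\tilde A$, with a large integer $r$ and $b(x)=C\langle x/\lambda\rangle^{\kappa(2+r)}$. This is allowed by (5.3), and the weight constants of $b$ do not depend on $\lambda\ge1$. Scaling back gives $T_{\nu\nu'}=\mathrm{Op}^A(a_{\nu\nu'})$, with
$$|\partial_x^\alpha\partial_\xi^\beta a_{\nu\nu'}(x,\xi)|\le C_{\alpha\beta n}\,\lambda^{|\alpha|-|\beta|}\langle x-\nu\rangle^{L}\langle\nu-\nu'\rangle^{-n},$$
where $L$ does not depend on $n$.

The support of the kernel of $T_{\nu\nu'}$ shows that $a_{\nu\nu'}$ vanishes unless $|x-(\nu+\nu')/2|_\infty\le1$. On this set,
$$\langle x-\nu\rangle+\langle x-\nu'\rangle\le C\langle\nu-\nu'\rangle,\qquad (w(x)/\lambda)^{\pm1}\le C\langle\nu-\nu'\rangle^\kappa.$$
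Taking $n$ large, we obtain
$$|\partial_x^\alpha\partial_\xi^\beta a_{\nu\nu'}(x,\xi)|\le C_{\alpha\beta}\,w(x)^{|\alpha|-|\beta|}\langle x-\nu\rangle^{-d-1}\langle x-\nu'\rangle^{-d-1}.$$
Hence $a=\sum_{\nu,\nu'}a_{\nu\nu'}$ belongs to $S_w$, and $T=\mathrm{Op}^A(a)$.

### 5.3. (ii) implies (iii)

It suffices to find, for each $J$, an exponent $L$ independent of $a$ such that
$$\|\delta^J\mathrm{Op}^A(a)\|_{\nu\nu'}\le C_{a,J}\,w(\nu)^{e(J)}\langle\nu-\nu'\rangle^{L}\qquad\text{for all }a\in S_w. \tag{5.4}$$
Indeed, for $j\le d$ we have $\delta_j^n\delta^J\mathrm{Op}^A(a)=\delta^J\mathrm{Op}^A((i\partial_{\xi_j})^na)$, and $\partial_{\xi_j}^na\in S_w$ because $w\ge1$. So (5.4) and (5.1) give (iii).

To prove (5.4), put $R=\langle\nu-\nu'\rangle$. Multiply $a$ by $\chi_1(x-(\nu+\nu')/2)$, where $\chi_1\in C_c^\infty$ equals $1$ on $[-2,2]^d$. This does not change the kernel on $Q_\nu\times Q_{\nu'}$.

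Now rescale as in (5.2). The two cubes are mapped into a ball $|x|\le C\lambda R$. Each derivative of $\tilde B$ on any fixed multiple of this ball, and each derivative of $\tilde a$ on $\mathbb R^{2d}$, is bounded by a constant times a power of $R$. The power depends only on $\kappa$ and the order of the derivative. We must bound $\tilde\delta^J\mathrm{Op}^{\tilde A}(\tilde a)$, compressed to this ball, by $CR^L$.

By (2.2), its kernel is
$$\sum_{|\gamma|\le|J|}e^{i\tilde\varphi}\,p_\gamma K_\gamma .$$
Here $K_\gamma$ is the kernel of $\mathrm{Op}^0(\partial_x^\gamma\tilde a)$, and $p_\gamma$ is a polynomial in $s$, $\tilde\Lambda$ and the derivatives of $\tilde\Lambda$.

Let $Q_m$ and $Q_{m'}$ meet the ball. Write
$$\tilde\varphi(x,y)=\tilde\varphi(x,m)+F(x,y)+\tilde\varphi(m',y),\qquad F=\tilde\varphi(m,x)+\tilde\varphi(x,y)+\tilde\varphi(y,m').$$
The terms $\tilde\varphi(x,m)$ and $\tilde\varphi(m',y)$ give unitary multiplications. By (2.1), $\nabla F$ involves only $\tilde B$. So on a fixed-size neighbourhood of $Q_m\times Q_{m'}$,
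$$\|e^{iF}p_\gamma\|_{C^{2d+1}}\le C\,(R\langle m-m'\rangle)^{L_1}.$$
The classical Calderón–Vaillancourt theorem states that $\|\mathrm{Op}^0(c)\|\le C\|c\|_{C_b^{2d+1}}$; see [FL, §2]. Together with (5.1), it gives
$$\|\mathrm{Op}^0(\partial_x^\gamma\tilde a)\|_{mm'}\le CR^{L_2}\langle m-m'\rangle^{-L_1-d-1}.$$
The exponents $L_1,L_2$ depend only on $J,d,\kappa$. By (M),
$$\|\tilde\delta^J\mathrm{Op}^{\tilde A}(\tilde a)\|_{mm'}\le CR^{L_1+L_2}\langle m-m'\rangle^{-d-1}.$$
Schur's test and (5.2) now give (5.4).

### 5.4. Adjoints, products and inverses

The class is closed under adjoints because $\mathrm{Op}^A(a)^*=\mathrm{Op}^A(\bar a)$.

Let $\mathcal E$ be the Fréchet space of all $v$ with $\langle x\rangle^nv\in L^2$ for every $n$. By the block estimates and the weight inequality, elements of $\mathcal M=\bigcup_e\mathcal M^e$ act continuously on $\mathcal E$, and $\mathcal M^e\mathcal M^{e'}\subset\mathcal M^{e+e'}$.

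Fix $j$, let $Y$ be the $j$-th basis vector of $\mathbb R^{2d}$, and write $U_t=U_{tY}$. The group $V_{tY}$ is strongly continuous and locally equicontinuous on $\mathcal E$. For $S,S'\in\mathcal M$,
$$\delta_jS=S'\iff \tfrac d{dt}U_t(S)v\big|_{t=0}=iS'v\ \text{ in }\mathcal E\text{ for all }v\in\mathcal E.$$
For the forward implication, integrate (3.1) on test functions and use density. For the reverse implication, pair with test functions. The same equivalence holds for bounded $S,S'$ with $L^2$ in place of $\mathcal E$.

Since $U_t$ is multiplicative, the Leibniz rule for $\delta_j$ follows in both settings. Since $e(J)$ is additive over the letters of $J$, condition (iii) is preserved by products.

Finally, let $T$ satisfy (iii) and be invertible on $L^2$. We use the identity
$$U_t(T^{-1})-T^{-1}=-U_t(T^{-1})\,\big(U_t(T)-T\big)\,T^{-1}.$$
For $j\le d$, differentiating it on $L^2$ gives
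$$\delta_j(T^{-1})=-T^{-1}(\delta_jT)T^{-1}. \tag{5.5}$$
By the Leibniz rule, all $\delta_j^n(T^{-1})$ with $j\le d$ are bounded. Hence $T^{-1}\in\mathcal M^0$ by (5.1). We may now differentiate the identity on $\mathcal E$, which gives (5.5) for all $j\le2d$. Induction on $|J|$ yields $\delta^J(T^{-1})\in\mathcal M^{e(J)}$. So $T^{-1}$ satisfies (iii). ∎
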